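\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\oH}{\overline H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The critical scaling for coupling in thin quantum waveguides}
\author{Claude}
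\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian on a planar strip with a bend of length $\ve$ and a width of order $\ve^\al$, which collapses to a broken line as $\ve\to0$. For $\al>5/2$, Albeverio, Cacciapuoti and Finco proved that the two edges decouple, unless a one dimensional operator has a zero energy resonance, in which case a scale invariant coupling appears. We find the sharp range of validity of this result. Without a resonance the edges decouple for every $\al>1$. With a resonance the coupling survives for $\al>3/2$. Unless an explicit integral of the curvature vanishes, a mode dependent $\de$-type term arises at $\al=3/2$, and the edges decouple for $1<\al<3/2$. If the integral vanishes and the curvature is in $H^3$, the critical exponent is $5/4$. For curvatures with jumps it is, as a rule, $2$. Examples show that all these cases occur.
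\end{abstract}

\maketitle

\section{Introduction}

An electron in a quantum wire moves between walls whose distance is small compared with the length of the wire. It is therefore natural to model a network of wires by a quantum graph. The edges carry the one dimensional Laplacian, and the conditions in the vertices have to be derived from the geometry of the junctions.

For Dirichlet walls the transversal energy diverges and must be subtracted. What remains is usually a set of decoupled edges (see \cite{Po}, and \cite{DT} for confining potentials). S.~Molchanov and B.~Vainberg \cite{MV} and D.~Grieser \cite{Gr} treated junctions which shrink at the same rate as the wires. There the exceptions come from threshold resonances of the junction, which solve a partial differential equation and can rarely be computed.

S.~Albeverio, C.~Cacciapuoti and D.~Finco \cite{ACF} studied a model in which the criterion is an ordinary differential equation. They took a strip of width $2\ve^\al d$, $\al\geqslant1$, around a curve of curvature $\ve^{-1}\ga(t/\ve)$. For $\al>5/2$ they proved that, in each transversal mode, the resolvent converges in norm. The limit is decoupled if $-d^2/dt^2-\ga^2/4$ has no zero energy resonance, and it is a scale invariant point interaction otherwise.

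Cacciapuoti and P.~Exner \cite{CE} obtained a larger family of couplings, again for $\al>5/2$, by deforming the curvature by a relative amount of order $\ve$. Robin walls were considered in \cite{CF}. The best range of exponents known to us is due to Cacciapuoti \cite{Ca}. For smooth $\ga$ he reached $\al>3/2$ in the non resonant case, while the resonant case still required $\al>5/2$.

Our main result, theorem \ref{main}, closes the gap between these ranges and $\al=1$. In the non resonant case the conclusion of \cite{ACF} holds for all $\al>1$, and it can fail for $\al=1$. In the resonant case it holds for $\al>3/2$, and in general it is \emph{false} for $\al\leqslant3/2$. We identify the limits which replace it, and we find the exact rate of convergence above the critical exponent.

The reason for the transition is the following. Let $\de=\ve^{\al-1}$ be the ratio of the width to the length of the bend. A finite width detunes the resonance by an amount $\mu_m(\de)$, which depends on the mode $m$, and the vertex feels the quotient $\mu_m(\de)/\ve$. For a smooth curve $\mu_m(\de)$ is of order $\de^2$, so the transition takes place at $\de^2=\ve$. Thus the mechanism of \cite{CE} is present without any deformation of the curve. Theorem \ref{unif} makes this precise, uniformly in $\ve$ and $\de$.

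We eliminate the straight parts of the strip and then take a Schur complement with respect to the chosen mode. The separation of the bend from the edges follows \cite{Ca}. The averaging by which we handle rough curvatures is borrowed from D.~Krej\v ci\v r\'\i k and H.~\v Sediv\'akov\'a \cite{KS}. Corrections in powers of the width are familiar for a fixed smooth curve (see \cite{DE}, \cite{HLT}). The main difficulty here is that, for $m\geqslant2$, the lower modes propagate with a frequency of order $1/\de$, and on them the curvature is not a small perturbation in norm. We control them by an energy estimate.

In section \ref{s2} we introduce the model and state the results. They are proved in sections \ref{s3} and \ref{s4}. Section \ref{s5} describes the limit operators, and section \ref{s6} contains the examples which show that the exponents are sharp.

\section{Main theorem}\label{s2}

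Let $\ga$ be the signed curvature of a planar curve, as a function of the arc length. We always assume that $\ga$ is bounded, has compact support and does not vanish almost everywhere. We consider the strip of width $2\ve\de d$ around the curve of curvature $\ve^{-1}\ga(t/\ve)$, where $0<\ve\leqslant1$ and $\de d\|\ga\|_\infty<1$. The scaling of \cite{ACF} is $\de=\ve^{\al-1}$, and it is understood whenever $\al$ is mentioned.

Put $I=(-d,d)$, $h(x,s)=1+\de s\ga(x)$ and $h_\ve(t,s)=h(t/\ve,s)$. Let $H_\ve$ be the self-adjoint operator in $L^2(\RE\times I)$ associated with the form
\begin{equation}\label{form}
\Psi=h_\ve^{1/2}u\ \longmapsto\ \int_{\RE\times I}\Big(\frac{|\partial_tu|^2}{h_\ve}+\frac{h_\ve|\partial_su|^2}{\ve^2\de^2}\Big)dt\,ds\,,\qquad u\in H^1_0(\RE\times I)\,.
\end{equation}
If the strip does not overlap itself, $H_\ve$ is its Dirichlet Laplacian in curvilinear coordinates. It is the operator called $H_\ve$ in \cite{ACF}.

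Let $\phi_n$ be the real normalized Dirichlet eigenfunctions on $I$, with eigenvalues $\la_n=(n\pi/2d)^2$, and put $\la_{\ve,n}=\la_n/(\ve\de)^2$. For $f\in L^2(\RE)$ we define
\[
R^\ve_{n,m}(k^2)f=\int_I\phi_n(s)\,\big[(H_\ve-\la_{\ve,m}-k^2)^{-1}f\otimes\phi_m\big](\cdot,s)\,ds\,.
\]
We say that \emph{the $m$-th mode has the limit $A$} if, for all $n$ and all $k^2\in\CO\setminus\RE$,
\[
\lim_{\ve\to0}\big\|R^\ve_{n,m}(k^2)-\de_{n,m}(A-k^2)^{-1}\big\|=0\,,
\]
where $\de_{n,m}$ is the Kronecker symbol. All our Hamiltonians commute with complex conjugation, so from now on we take $\Re k>0$, $\Im k>0$.

The operator $\oH=-d^2/dt^2-\ga^2/4$ has a zero energy resonance if $\psi''=-\ga^2\psi/4$ has a bounded solution $\psi\neq0$. Such a solution is unique up to a factor, and it equals non zero constants $\psi_\pm$ near $\pm\infty$. We take it real, with $\psi_-^2+\psi_+^2=1$, and put $e=(\psi_-,\psi_+)$.

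For $\beta\in\RE$ let $\oH^\beta$ act as $-d^2/dt^2$ on the functions $g\in H^2(\RE\setminus0)$ such that
\begin{equation}\label{bc}
\psi_-g(0^+)=\psi_+g(0^-)\,,\qquad
\psi_+g'(0^+)-\psi_-g'(0^-)=\beta\big(\psi_+g(0^+)+\psi_-g(0^-)\big)\,.
\end{equation}
This is the family found in \cite{CE}. For $\beta=0$ it is the operator $\oH^r$ of \cite{ACF}, whose constants satisfy $\psi_\pm\propto c_1\mp c_2$. We write $\oH^D$ for the Laplacian with the decoupling condition $g(0^\pm)=0$. Finally we set
\[
\sigma_m=\int_Is^2\phi_m^2\,ds=d^2\Big(\frac13-\frac2{m^2\pi^2}\Big)>0\,,\qquad
B=\int_\RE\Big(\frac14\ga'^2\psi^2-3\ga\ga'\psi\psi'\Big)dt\,.
\]

\begin{theorem}\label{main}
Let $\ga\in H^2(\RE)$, $\al>1$ and $m\geqslant1$. Three cases can occur.

1) $\oH$ has no zero energy resonance. Then the $m$-th mode has the limit $\oH^D$.

2) $\oH$ has a zero energy resonance and $B\neq0$. Then the $m$-th mode has the limit
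\[
\oH^r\ \text{ if }\al>\tfrac32\,,\qquad \oH^{\sigma_mB}\ \text{ if }\al=\tfrac32\,,\qquad \oH^D\ \text{ if }1<\al<\tfrac32\,.
\]
For $\al>3/2$ the norm of $R^\ve_{m,m}(k^2)-(\oH^r-k^2)^{-1}$ is of exact order $\ve^{\min\{1/2,\,2\al-3\}}$.

3) $\oH$ has a zero energy resonance and $B=0$. Then the $m$-th mode has the limit $\oH^r$ for $\al>4/3$. If $\ga\in H^3(\RE)$, there are real numbers $C_m$, which vanish for at most two values of $m$, such that the limit is
\[
\oH^r\ \text{ if }\al>\tfrac54\,,\qquad \oH^{C_m}\ \text{ if }\al=\tfrac54\,,\qquad \oH^D\ \text{ if }1<\al<\tfrac54\text{ and }C_m\neq0\,.
\]
If $\ga\in C^\infty$, every mode has a limit for every $\al>1$. Either this limit is always $\oH^r$, or the same transition takes place at $\al=1+1/(2j)$ for an integer $j=j(m)\geqslant2$.
\end{theorem}

The hypotheses of \cite{ACF} imply $\ga\in H^2$. For a resonant $\ga\in H^3$ and $\al>1$, the theorem says that the conclusion of \cite{ACF}, which concerns all the modes, holds if and only if $\al>3/2$ when $B\neq0$, and if and only if $\al>5/4$ when $B=0$.

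Theorem \ref{main} comes from an estimate in which $\ve$ and $\de$ are independent. For a $2\times2$ matrix $M$, with indices $\pm$, let
\[
(\RR[M]f)(t)=\big((\oH^D-k^2)^{-1}f\big)(t)+(Mp)_{\operatorname{sgn}t}\,e^{ik|t|}\,,\qquad p_\pm=\int_{\pm t>0}e^{ik|t|}f(t)\,dt\,.
\]
The norm $\|\RR[M]-\RR[M']\|$ is comparable with $|M-M'|$. The outgoing derivatives of $\RR[M]f$ at the origin form the vector $p+ikMp$. Hence \eqref{bc} gives
\[
(\oH^\beta-k^2)^{-1}=\RR\Big[\frac{ee^T}{\beta-ik}\Big]\,.
\]

\begin{theorem}\label{unif}
Let $m\geqslant1$. If $m\geqslant2$, assume that $\ga$ has bounded variation. There are $\de_0>0$ and $c=c(\ga,d,m,k)$ such that the following holds for $0<\ve\leqslant1$ and $0<\de\leqslant\de_0$.

1) If $\oH$ has no zero energy resonance, then $\|R^\ve_{m,m}(k^2)-(\oH^D-k^2)^{-1}\|\leqslant c\,\ve^{1/2}$. As $\ve\to0$, the $m$-th mode has the limit $\oH^D$.

2) If $\oH$ has a zero energy resonance, there are numbers $\mu_m(\de)$ with $\Im\mu_m(\de)\leqslant0$ and matrices $\Pi_m(\de)$, independent of $\ve$ and $k$, such that $\mu_m(\de)\to0$ and $\Pi_m(\de)\to ee^T$ as $\de\to0$, and
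\begin{equation}\label{est}
\Big\|R^\ve_{m,m}(k^2)-\RR\Big[\frac{\Pi_m(\de)}{\mu_m(\de)/\ve-ik}\Big]\Big\|\leqslant c\,\ve^{1/2}\,.
\end{equation}
If $\de=\de(\ve)\to0$, the $m$-th mode has the limit $\oH^\beta$ if and only if $\mu_m(\de)/\ve\to\beta$. It has the limit $\oH^D$ if and only if $|\mu_m(\de)|/\ve\to\infty$.
\end{theorem}

Curves made of circular arcs were reached in \cite{ACF} through a smoothing, for $\al>7$. We can treat them directly. With $\hat F$ the unitary Fourier transform, put
\begin{equation}\label{EE}
\EE_\de[F]=\int_\RE\mathsf m(\de\xi)|\hat F(\xi)|^2d\xi\,,\qquad
\mathsf m(\xi)=\frac{16}{\pi^2}\sum_{n\text{ even}}\frac{n^2}{(n^2-1)^3}\,\frac{\xi^2}{\xi^2+\la_n-\la_1}\,.
\end{equation}
The function $\mathsf m(\xi)$ is comparable with $\min\{1,\xi^2\}$.

\begin{theorem}\label{rough}
Assume that $\oH$ has a zero energy resonance.

1) If $\ga$ has bounded variation, every mode has the limit $\oH^r$ for $\al>2$. Let $[\ga\psi]_t$ be the jump of $\ga\psi$ at $t$, and
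\[
\beta_*=\frac{16d}{\pi^3}\sum_{n\text{ even}}\frac{n^2}{(n^2-1)^{7/2}}\ \sum_t[\ga\psi]_t^2\,.
\]
The first mode has the limit $\oH^{\beta_*}$ for $\al=2$. If $\beta_*\neq0$, it has the limit $\oH^D$ for $1<\al<2$.

2) Let $\ga$ be merely bounded. If $\ga\psi\in H^1(\RE)$, then $\mu_1(\de)=O(\de^2)$. Otherwise $\mu_1(\de)/\EE_\de[\ga\psi]\to1$ as $\de\to0$.
\end{theorem}

For $\al=1$ the limit is governed by the two dimensional problem. This is the situation of \cite{MV} and \cite{Gr}. We include a resolvent version of their result, valid at every threshold, to complete the range of $\al$.

\begin{proposition}\label{end}
Let $\al=1$ and $d\|\ga\|_\infty<1$. Consider the solutions of $-\Delta u=\la_mu$ in the unscaled strip which vanish on the boundary and for which $u-q_\pm\phi_m$ is square integrable at the two ends, for some $q\in\CO^2$. Let $\Pi$ be the orthogonal projection onto the space of these $q$. Let $P^\ve$ be the orthogonal projection onto $\ker(H_\ve-\la_{\ve,m})$, and $P^\ve_{m,m}$ its matrix element in the $m$-th mode. Then
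\[
\big\|R^\ve_{m,m}(k^2)+k^{-2}P^\ve_{m,m}-\RR[i\Pi/k]\big\|\leqslant c\,\ve^{1/2}\,.
\]
\end{proposition}

\section{Proof of Theorem \ref{unif}}\label{s3}

We reduce the problem to the bend, then to one mode, and finally to a $2\times2$ matrix. This takes four lemmas. We fix $m$ and $k$, and we take $\de$ small. Constants do not depend on $\ve$ and $\de$. All the forms below, and the dot product, are bilinear and symmetric, without complex conjugation.

Choose $L$ such that $\operatorname{supp}\ga\subset(-L+1,L-1)$ and such that the form
\[
\fh(f,g)=\int_J\Big(f'g'-\frac{\ga^2}4fg\Big)dx\,,\qquad J=(-L,L)\,,
\]
is non degenerate on $H^1_0(J)$. This is possible because the Dirichlet eigenvalues decrease strictly with $L$. Put $Q=J\times I$, and let $X$ be the space of the $u\in H^1(Q)$ which vanish for $s=\pm d$. We write
\[
u_n=\int_Iu\phi_n\,ds\,,\qquad \tau u=(u_m(-L),u_m(L))\,,\qquad X^\perp=\{u\in X:\ u_m=0\}\,,
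\]
and also $\tau f=(f(-L),f(L))$ for $f\in H^1(J)$. We give $X$ the norm $\|u\|_\de=\|Du\|_{L^2(Q)}$, where $Du=(u_x,\de^{-1}u_s)$. The Poincar\'e inequality in $s$ and the trace inequality for each $u_n$ give
\begin{equation}\label{poinc}
\|u\|_{L^2(Q)}\leqslant c\,\de\|u\|_\de\,,\qquad \sum_nn|u_n(\pm L)|^2\leqslant c\,\de\|u\|_\de^2\,.
\end{equation}
For $\zeta=0$ or $\Im\zeta>0$ define on $X$
\[
\fa_\zeta(u,v)=\int_Q\Big(\frac{u_xv_x}h+\frac h{\de^2}(u_sv_s-\la_muv)-\zeta huv\Big)+\sum_\pm\sum_{n\neq m}\kappa_n(\zeta)\,u_n(\pm L)v_n(\pm L)\,,
\]
where, with principal square roots,
\[
\kappa_n(\zeta)=\de^{-1}\sqrt{\la_n-\la_m-\de^2\zeta}\quad(n>m)\,,\qquad
\kappa_n(\zeta)=-i\de^{-1}\sqrt{\la_m-\la_n+\de^2\zeta}\quad(n<m)\,.
\]
We have $|\kappa_n(\zeta)-\kappa_n(0)|\leqslant c\de|\zeta|$, and $\Re\kappa_n(\zeta)>0$ if $\Im\zeta>0$. Put $\fa=\fa_0$. Let $\fa^{\rm s}$ be the same form with $h=1$, which is diagonal in the modes, and let $\fb=\fa-\fa^{\rm s}$. Then
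\begin{equation}\label{bb}
|\fb(u,v)|\leqslant c\,\de\|u\|_\de\|v\|_\de\,,\qquad \Im\fa(u,\bar u)\leqslant0\,.
\end{equation}

Every continuous functional $\ell$ on a closed subspace of $X$ can be written as $\ell(v)=\int_QF\cdot Dv$ with $F\in L^2(Q;\CO^2)$. Let $\|\ell\|_*$ be its norm dual to $\|\cdot\|_\de$. For $m\geqslant2$ put
\[
N(F)=\|F\|_{L^2(Q)}+\de^{-1/2}\int_J\|F(x,\cdot)\|_{L^2(I)}dx\,,
\]
and let $N(\ell)$ be the infimum of $N(F)$ over the $F$ which represent $\ell$. For $m=1$ put $N(\ell)=\|\ell\|_*$. In both cases
\begin{equation}\label{NN}
\|\ell\|_*\leqslant N(\ell)\leqslant c\,\de^{-1/2}\|\ell\|_*\,.
\end{equation}

\begin{lemma}\label{l1}
Under the hypotheses of theorem \ref{unif}, for every continuous functional $\ell$ on $X^\perp$ there is a unique $G\ell\in X^\perp$ with $\fa(G\ell,\cdot)=\ell$ on $X^\perp$. Moreover
\[
\ell'(G\ell)=\ell(G\ell')\,,\qquad|\ell'(G\ell)|\leqslant c\,N(\ell)N(\ell')\,,\qquad\|G\ell\|_\de\leqslant c\,\de^{-1/2}N(\ell)\,.
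\]
\end{lemma}

\begin{proof}
The first relation follows from the symmetry of $\fa$, and the third from the second and \eqref{NN}. Split $X^\perp=X^<\oplus X^>$ according to $n<m$ and $n>m$. On $X^>$ we have $\fa^{\rm s}(w,\bar w)\geqslant(1-\la_m/\la_{m+1})\|w\|_\de^2$. By \eqref{bb}, $\fa$ is uniformly coercive there. This settles the case $m=1$.

Let $m\geqslant2$. We first solve $\fa(w,v)=\int F\cdot Dv$ with $w$ and $v$ in $X^<$. Write $w=\sum_{n<m}y_n\phi_n$, and introduce the real symmetric matrices and the vectors
\begin{gather*}
A(x)=\Big(\int_Ih^{-1}\phi_n\phi_{n'}\Big),\qquad K(x)=\Big(\int_Ih(\la_m\phi_n\phi_{n'}-\phi_n'\phi_{n'}')\Big),\\
a(x)=\Big(\int_IF_1\phi_n\Big),\qquad b(x)=\Big(\int_IF_2\phi_n'\Big),
\end{gather*}
with $n,n'<m$. Let $K_0=\operatorname{diag}(\la_m-\la_n)>0$. Both $A^{-1}-1$ and $K-K_0$ have supremum and total variation $O(\de)$. For $\eta=y/\de$ and $\varpi=Ay'-a$ the problem reads
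\[
\de\eta'=A^{-1}(\varpi+a)\,,\qquad\de\varpi'=-K\eta-b\,,\qquad\pm\varpi(\pm L)=iK_0^{1/2}\eta(\pm L)\,.
\]
Put $Y=(\eta,\varpi)$ and $\Sigma=\de^{-1}\int_J\|F(x,\cdot)\|dx$.

The flux $j=\Im(\bar\eta\cdot\varpi)$ satisfies $|j'|\leqslant c\de^{-1}\|F(x,\cdot)\|\,|Y|$. The boundary conditions give $\pm j(\pm L)\geqslant c^{-1}|Y(\pm L)|^2$. Therefore $|Y(-L)|^2\leqslant c\Sigma\|Y\|_\infty$.

The energy $E=\bar\varpi\cdot A^{-1}\varpi+\bar\eta\cdot K\eta$ is comparable with $|Y|^2$ and has bounded variation. In its differential the terms $\pm2\de^{-1}\Re(\bar\eta\cdot KA^{-1}\varpi)$ cancel, so that
\[
|dE|\leqslant c\|Y\|_\infty^2\big(|dA^{-1}|+|dK|\big)+c\,\de^{-1}\|Y\|_\infty\|F(x,\cdot)\|dx\,.
\]
Hence $\|Y\|_\infty^2\leqslant c(\de\|Y\|_\infty^2+\Sigma\|Y\|_\infty)$, and $\|Y\|_\infty\leqslant c\Sigma$. This proves uniqueness, and thus existence, for the boundary value problem. It also gives $\|Dw(x,\cdot)\|\leqslant c(\Sigma+\|F(x,\cdot)\|)$. Consequently
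\[
\|w\|_N:=\sup_{N(F')\leqslant1}\Big|\int_QF'\cdot Dw\Big|\leqslant c\,N(F)\,.
\]

On $X^\perp$ use the norm $[w]=\|w^<\|_N+\|w^>\|_\de$. We have shown that the block diagonal part of $\fa$ has an inverse $G_0$ with $[G_0\ell]\leqslant cN(\ell)$. The off-diagonal blocks are those of $\fb$. By \eqref{bb} and \eqref{NN},
\[
N\big(\fb(w^>,\cdot)|_{X^<}\big)\leqslant c\,\de^{1/2}\|w^>\|_\de\,,\qquad
\big\|\fb(w^<,\cdot)|_{X^>}\big\|_*\leqslant c\,\de\|w^<\|_\de\leqslant c\,\de^{1/2}\|w^<\|_N\,.
\]
So $G_0$ composed with the off-diagonal part has norm $O(\de^{1/2})$ with respect to $[\,\cdot\,]$. A Neumann series gives $G$, with $[G\ell]\leqslant cN(\ell)$. Since $|\ell'(w)|\leqslant N(\ell')[w]$, the lemma follows.
\end{proof}

Next we eliminate $X^\perp$. Let $\tilde\ga$ be a Lipschitz function with compact support in $J$ and $|\tilde\ga|\leqslant\|\ga\|_\infty$, to be chosen below. For $f,g\in H^1(J)$ put
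\begin{gather*}
\tilde h=1+\de s\tilde\ga\,,\qquad\Phi=\tilde h^{-1/2}\phi_m\,,\qquad Tf=f\Phi\,,\qquad\ell_f=\fa(Tf,\cdot)|_{X^\perp}\,,\qquad Sf=Tf-G\ell_f\,,\\
\fs(f,g)=\fa(Sf,Sg)=\fa(Tf,Tg)-\ell_g(G\ell_f)\,,\qquad\fe=\fs-\fh\,.
\end{gather*}
Since $\int_I\Phi\phi_m\,ds$ is Lipschitz and close to $1$, each $u\in X$ is uniquely of the form $Sf+w$ with $w\in X^\perp$. We have $\tau u=\tau f$ and
\begin{equation}\label{split}
\fa(Sf+w,Sg+v)=\fs(f,g)+\fa(w,v)\,,\qquad w,v\in X^\perp.
\end{equation}
We write $\|\fe\|$ for the norm of $\fe$ as a form on $H^1(J)$.

\begin{lemma}\label{l2}
Let $\ga$ have bounded variation, and let $\tilde\ga(x)=\de^{-1}\int_x^{x+\de}\ga$. Then $N(\ell_f)\leqslant c\de^{1/2}\|f\|_{H^1}$ and $\|\fe\|\leqslant c\de$. If $\ga$ is Lipschitz, the same holds with $\tilde\ga=\ga$, and then also $\|\ell_f\|_*\leqslant c\de\|f\|_{H^1}$.
\end{lemma}

\begin{proof}
The function $\rho=|\ga-\tilde\ga|+\de|\tilde\ga'|$ satisfies $\|\rho\|_{L^\infty}\leqslant c$ and $\|\rho\|_{L^1}\leqslant c\de$. For the second choice of $\tilde\ga$ we even have $\rho\leqslant c\de$. Differentiation gives $-(\tilde h\Phi_s)_s-\la_m\tilde h\Phi=-\de^2\tilde\ga^2\Phi/(4\tilde h)$. Hence, for $v\in X$,
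\begin{equation}\label{aT}
\fa(Tf,v)=\int_Q\Big(\frac{(f'\Phi+f\Phi_x)v_x}h-\frac{\tilde\ga^2}{4\tilde h}f\Phi v+\frac{\ga-\tilde\ga}\de\,fs(\Phi_sv_s-\la_m\Phi v)\Big).
\end{equation}

Let $v\in X^\perp$. Then $\int_I\phi_mv_x\,ds=0$, so the term $h^{-1}f'\Phi$ may be replaced by $(h^{-1}\Phi-\phi_m)f'=O(\de|f'|)$. Moreover $|\Phi_x|\leqslant c\rho$. In the terms which contain $v$ itself we integrate by parts in $s$. In this way $\ell_f$ is represented by an $F$ with
\[
\|F(x,\cdot)\|\leqslant c\big(\de|f'|+\de|f|+\rho|f|\big)(x)\,.
\]
This gives both bounds on $\ell_f$.

Now let $v=Tg$. Since $\phi_m^2$ and $\phi_m'^2$ are even, the integrals over $I$ of
\[
h^{-1}\Phi^2,\qquad h^{-1}\Phi\Phi_x,\qquad h^{-1}\Phi_x^2,\qquad\tilde\ga^2\tilde h^{-1}\Phi^2,\qquad s(\Phi_s^2-\la_m\Phi^2)
\]
are respectively $1+O(\de)$, $O(\de\rho)$, $O(\rho^2)$, $\ga^2+O(\de+\rho)$ and $O(\de)$. Thus $\fa(T\cdot,T\cdot)-\fh$ has norm $O(\de)$. By lemma \ref{l1}, so does $\ell_g(G\ell_f)$.
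\end{proof}

In the next lemma $\EE_\de(F,F')$ is the bilinear form $\int\mathsf m(\de\xi)\hat F(\xi)\hat F'(-\xi)d\xi$.

\begin{lemma}\label{l3}
Let $m=1$, let $\ga$ be bounded and take $\tilde\ga=0$. Then $N(\ell_f)\leqslant c\|f\|_{H^1}$. For $\|f\|_{H^1},\|g\|_{H^1}\leqslant1$,
\begin{equation}\label{e1}
|\fe(f,g)-\EE_\de(\ga f,\ga g)|\leqslant c\,\de\big(\EE_\de[\ga f]^{1/2}+\EE_\de[\ga g]^{1/2}+\de\big)\,,
\end{equation}
and $\EE_\de[\ga f]\to0$ uniformly as $\de\to0$. In particular $\|\fe\|\to0$.
\end{lemma}

\begin{proof}
By parity, $\fa(Tf,Tg)=\int_Jf'g'+O(\de^2)$. An integration by parts in \eqref{aT} gives $\ell_f=\ell_f^0+\ell_f^1$, with
\[
\ell^0_f(w)=-\de^{-1}\int_Q\ga f\phi_1'w\,,\qquad\ell^1_f(w)=\int_Q(h^{-1}-1)f'\phi_1w_x\,.
\]
We have $\|\ell^0_f\|_*\leqslant c$ and $|\ell_f^1(w)|\leqslant c\de\|w_x\|$.

Put $\nu_n=\la_n-\la_1$ and $b_n=\int_I\phi_1'\phi_n$. Then $b_n=0$ for odd $n$, and $|b_n|=2n/(d(n^2-1))$ for even $n$. The solution $w^f\in X^\perp$ of $\fa^{\rm s}(w^f,\cdot)=\ell_f^0$ is the restriction to $Q$ of the function on $\RE\times I$ with
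\[
\widehat{w^f_n}(\xi)=-\frac{\de\,b_n\widehat{\ga f}(\xi)}{\de^2\xi^2+\nu_n}\,.
\]
It is odd in $s$, and $\|w^f\|_\de\leqslant c$. From $(-\partial_s^2-\la_1)(s\phi_1)=-2\phi_1'$ we get $\sum b_n^2/\nu_n=-\frac12\int_Is\phi_1\phi_1'=\frac14$. Therefore
\[
\frac14-\sum_n\frac{b_n^2}{\xi^2+\nu_n}=\sum_n\frac{b_n^2}{\nu_n}\,\frac{\xi^2}{\xi^2+\nu_n}=\mathsf m(\xi)\,.
\]
By Plancherel's theorem,
\[
\ell_g^0(w^f)=\frac14\int_J\ga^2fg-\EE_\de(\ga f,\ga g)\,,\qquad\|w^f_x\|^2\leqslant\EE_\de[\ga f]\,.
\]
Now $G\ell_f=w^f+Gr_f$, where $r_f=\ell_f^1-\fb(w^f,\cdot)$ has $\|r_f\|_*\leqslant c\de$. By symmetry,
\[
\ell_g(G\ell_f)=\ell_g(w^f)+r_f(G\ell_g)=\ell_g^0(w^f)+\ell_g^1(w^f)+\ell_f^1(w^g)-\fb(w^f,w^g)+O(\de^2)\,.
\]
In $\fb(w^f,w^g)$ the part linear in $\de s\ga$ has an odd integrand, so this term is $O(\de^2)$. This proves \eqref{e1}. Finally, the multipliers $\mathsf m(\de\xi)$ are uniformly bounded and tend strongly to zero, while $f\mapsto\ga f$ is compact from $H^1(J)$ to $L^2(\RE)$.
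\end{proof}

With any of these choices of $\tilde\ga$ we have $\|\fe\|\to0$. Hence $\fs$ is uniformly invertible on $H_0^1(J)$. For $q\in\CO^2$ let $g_q\in H^1(J)$ be the unique function with $\tau g_q=q$ and $\fs(g_q,\cdot)=0$ on $H^1_0(J)$. Put $U_q=Sg_q$, and define the symmetric matrix $\Lambda=\Lambda(\de)$ by $q'\cdot\Lambda q=\fs(g_q,g_{q'})$. By \eqref{split} and \eqref{bb},
\begin{equation}\label{DtN}
\fa(U_q,v)=\tau v\cdot\Lambda q\quad(v\in X)\,,\qquad\Im(\bar q\cdot\Lambda q)\leqslant0\,.
\end{equation}
The function $U_q$ is the only element of $X$ with $\tau U_q=q$ and $\fa(U_q,\cdot)=0$ on $\ker\tau$. So $\Lambda$ does not depend on $\tilde\ga$.

As $\de\to0$, $\Lambda$ tends to the real symmetric matrix $\Lambda_0$ built in the same way from $\fh$. This matrix sends the boundary values of a solution of $f''=-\ga^2f/4$ to its outward derivatives. It is invertible in the non resonant case, and its kernel is $\CO e$ in the resonant case.

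In the resonant case, $\Lambda$ has one simple eigenvalue which tends to zero. We call it $\mu_m(\de)$, and we call $\Pi_m(\de)$ its spectral projection. By \eqref{DtN}, $\Im\mu_m\leqslant0$. The kernel of $\fh$ on $H^1(J)$ is $\CO\psi$. Since $\fh$ is a compact perturbation of a coercive form, it has a bounded inverse $G_Z:Z^*\to Z$ on the complement $Z=\{g\in H^1(J):e\cdot\tau g=0\}$.

\begin{lemma}\label{l4}
In the resonant case let $\fe_\psi=\fe(\psi,\cdot)\in H^1(J)^*$. Then
\[
\mu_m=\fe(\psi,\psi)-\fe_\psi(G_Z\fe_\psi)+O\big(\|\fe\|\,\|\fe_\psi\|^2\big)\,,\qquad|\Pi_m-ee^T|\leqslant c\|\fe_\psi\|\,.
\]
\end{lemma}

\begin{proof}
Let $q$ be the eigenvector with $e\cdot q=1$. Then $g_q=\psi+z$ with $z\in Z$ bounded, and $\fs(\psi+z,g)=\mu_m\,q\cdot\tau g$ for all $g\in H^1(J)$. The choice $g=\psi$ gives $\mu_m=\fe_\psi(\psi+z)$, and so $|\mu_m|\leqslant c\|\fe\|$. For $g\in Z$ we get
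\[
\fh(z,g)=-\fe_\psi(g)-\fe(z,g)+\mu_m\,\tau z\cdot\tau g\,.
\]
Thus $z=-G_Z\fe_\psi+O(\|\fe\|\,\|\fe_\psi\|)$. Both claims follow, since $q=e+\tau z$ and $\Pi_m=qq^T/(q\cdot q)$.
\end{proof}

\noindent{\bf Proof of theorem \ref{unif}.}
Let $\|f\|_{L^2}=1$ and $\Psi=(H_\ve-\la_{\ve,m}-k^2)^{-1}f\otimes\phi_m$. Define $u$ by $\Psi(\ve x,s)=h^{1/2}u(x,s)$, and put $\zeta=\ve^2k^2$ and $q=\tau u$.

Outside $Q$ the variables separate. For $n\neq m$ and $\pm x>L$ we have $u_n(x)=u_n(\pm L)e^{-\kappa_n(\zeta)(|x|-L)}$. For the $m$-th mode,
\begin{equation}\label{out}
(R^\ve_{m,m}f)(t)=(R^D_\ve f)(t)+q_\pm e^{ik(|t|-\ve L)}\,,\qquad\pm t>\ve L\,,
\end{equation}
where $R^D_\ve$ is the Dirichlet resolvent on $\{|t|>\ve L\}$. Hence $\pm u_m'(\pm L)=\ve(p^\ve_\pm+ikq_\pm)$, with
\[
p_\pm^\ve=\int_{\pm t>\ve L}e^{ik(|t|-\ve L)}f\,dt=p_\pm+O(\ve^{1/2})\,.
\]
We integrate by parts outside $Q$ in the weak equation for $\Psi$. The result is, for all $v\in X$,
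\begin{equation}\label{weak}
\fa(u,v)=\ve(p^\ve+ikq)\cdot\tau v+r(v)\,,\qquad r(v)=\ve^2\int_Qh^{1/2}f(\ve x)\phi_mv+(\fa-\fa_\zeta)(u,v)\,.
\end{equation}
Put $\tn v^2=\|v\|_{L^2(Q)}^2+\de\sum_\pm\|v(\pm L,\cdot)\|^2_{L^2(I)}$. Then
\begin{equation}\label{rr}
|r(v)|\leqslant c\,\eta\tn v\,,\qquad\eta:=\ve^{3/2}+\ve^2\tn u\,.
\end{equation}
By \eqref{poinc}, $\tn v\leqslant c\de\|v\|_\de$. Lemmas \ref{l1}--\ref{l3} then give $\tn{G\ell}\leqslant c\de^{1/2}N(\ell)$ and $\tn{Sg}\leqslant c\|g\|_{H^1}$.

Write $u=Sg^*+w$ with $w\in X^\perp$. Testing \eqref{weak} with $X^\perp$ we find $w=Gr$. Since $N(r|_{X^\perp})\leqslant c\de^{1/2}\eta$, we have $\tn w\leqslant c\de\eta$. Testing with $Sg$, $g\in H_0^1(J)$, we find $\|g^*-g_q\|_{H^1}\leqslant c\eta$. Therefore
\begin{equation}\label{in}
\tn{u-U_q}\leqslant c\,\eta\,,\qquad\tn u\leqslant c(|q|+\eta)\,.
\end{equation}
Testing with $U_{q'}$ and using \eqref{DtN} we obtain
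\[
(\Lambda/\ve-ik)\,q=p^\ve+O(\eta/\ve)\,.
\]
By \eqref{DtN}, the matrix $M=(\Lambda/\ve-ik)^{-1}$ exists and $|M|\leqslant1/\Re k$. It follows that $\tn u\leqslant c(1+\ve\tn u)$. So, for small $\ve$,
\[
\tn u\leqslant c\,,\qquad\eta\leqslant c\,\ve^{3/2},\qquad q=Mp+O(\ve^{1/2})\,.
\]

On $|t|<\ve L$ both $R^\ve_{m,m}f$ and $\RR[M]f$ have $L^2$ norm $O(\ve^{1/2})$. On each half line $\pm t>\ve L$ the kernels of $R_\ve^D$ and $(\oH^D-k^2)^{-1}$ differ by $O(\ve)e^{ik(|t|+|t'|)}$. With \eqref{out} this proves
\[
\|R^\ve_{m,m}(k^2)-\RR[M]\|\leqslant c\,\ve^{1/2}\,.
\]
For $\ve$ bounded away from zero the inequality is trivial. The eigenvalues of $\Lambda$ which stay away from zero contribute $O(\ve)$ to $M$. This gives the estimates in 1) and 2), and with them the necessary and sufficient conditions for the convergence of $R^\ve_{m,m}$.

It remains to consider $n\neq m$. Suppose that $R^\ve_{m,m}\to\overline R=(A-k^2)^{-1}$ in norm, with $A$ self-adjoint. The resolvent identity gives
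\[
\Im k^2\sum_n\|R^\ve_{n,m}f\|^2=\Im(f,R^\ve_{m,m}f)\,,\qquad\Im k^2\,\|\overline Rf\|^2=\Im(f,\overline Rf)\,.
\]
Subtracting, we get $\sum_{n\neq m}\|R^\ve_{n,m}f\|^2\leqslant c\|R^\ve_{m,m}-\overline R\|\to0$. \hfill$\square$

\medskip
\noindent{\bf Proof of proposition \ref{end}.}
Now $\de=1$, and \eqref{out}--\eqref{rr} remain valid. The form $\fa$ is coercive up to a compact perturbation. Hence $\ker\fa$ has finite dimension, and $\fa$ is invertible on a closed complement $X'$.

If $v\in\ker\fa$, then $\Im\fa(v,\bar v)=0$ forces $v_n(\pm L)=0$ for $n<m$. So $\ker\fa$ consists of the restrictions of the solutions described in the statement. It is invariant under conjugation, and therefore $\Pi$ is real. The subspace $\mathcal K_0=\ker\fa\cap\ker\tau$ corresponds to the eigenfunctions.

The bound $\|\Psi\|\leqslant1/\Im k^2$ and the equation give $\|u\|_{H^1}\leqslant c\ve^{-1/2}$, so that $\eta\leqslant c\ve^{3/2}$. Write $u=u^0+u^1+u^2$, with $u^0\in\mathcal K_0$, $u^1$ in a fixed complement of $\mathcal K_0$ in $\ker\fa$, and $u^2\in X'$. Testing \eqref{weak} with $X'$ and with $\ker\fa$ we get
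\[
|(1-\Pi)q|\leqslant c\|u^2\|_{H^1}\leqslant c\,\ve(1+|q|)\,,\qquad\Pi(p^\ve+ikq)=O(\ve^{1/2})\,.
\]
Hence $q=i\Pi p/k+O(\ve^{1/2})$, and $u-u^0$ is bounded in $X$.

Let $\Psi^0\in\ker(H_\ve-\la_{\ve,m})$ correspond to $u^0$. As above, the $m$-th component of $\Psi-\Psi^0$ is $\RR[i\Pi/k]f+O(\ve^{1/2})$. The part of $\Psi-\Psi^0$ in $|t|<\ve L$, and its modes $n>m$ outside, have norm $O(\ve^{1/2})$. The remaining part is orthogonal to all the eigenfunctions. Thus $\Psi^0=P^\ve\Psi+O(\ve^{1/2})$, and $P^\ve\Psi=-k^{-2}P^\ve(f\otimes\phi_m)$. \hfill$\square$

\section{Proof of Theorems \ref{main} and \ref{rough}}\label{s4}

By theorem \ref{unif}, we have to find the behavior of $\mu_m(\de)$ in the resonant case.

\begin{lemma}\label{l5}
Assume that $\oH$ has a zero energy resonance.

a) If $\ga\in H^2$, then $\mu_m=\sigma_mB\de^2+O(\de^3)$ and $\Pi_m=ee^T+O(\de^2)$.

b) If $\ga\in H^3$, then $\mu_m=\sigma_mB\de^2+C_m\de^4+O(\de^5)$. The numbers $C_m$ are real, and at most two of them vanish.

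c) If $\ga\in C^\infty$, then $\mu_m$ has an asymptotic expansion in powers of $\de^2$ with real coefficients.
\end{lemma}

\begin{proof}
We take $\tilde\ga=\ga$. For small real $y$ define on $H^1(J)$
\[
\fh^y(f,g)=\int_J\frac1{(1+y\ga)^2}\Big[\Big(f'-\frac{y\ga'f}{2(1+y\ga)}\Big)\Big(g'-\frac{y\ga'g}{2(1+y\ga)}\Big)-\frac{\ga^2}4fg\Big]dx=\sum_{i\geqslant0}y^i\fh_i(f,g)\,.
\]
The series converges in norm, and $\fh_0=\fh$. The differential expression associated with $\fh^y$ is
\[
\LL^y=\sum_{i\geqslant0}y^i\LL_i=-\partial_x\frac1{(1+y\ga)^2}\partial_x-\frac{\ga^2}{4(1+y\ga)^2}+\frac{y\ga''}{2(1+y\ga)^3}-\frac{5y^2\ga'^2}{4(1+y\ga)^4}\,.
\]
Formula \eqref{aT} becomes $\fa(Tf,v)=\int_I\phi_m\,\fh^{\de s}\big(f,(h^{1/2}v)(\cdot,s)\big)ds$. By parity,
\begin{equation}\label{diag}
\fa(T\cdot,T\cdot)=\fh+\de^2\sigma_m\fh_2+\de^4\sigma_m^{(4)}\fh_4+O(\de^6)\,,\qquad\sigma^{(4)}_m=\int_Is^4\phi_m^2\,ds\,.
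\end{equation}
Using $\psi''=-\ga^2\psi/4$ and $\psi'^2-\ga^2\psi^2/4=(\psi\psi')'$, we find
\begin{gather*}
\fh_2(\psi,\psi)=\int_J\Big(3\ga^2(\psi\psi')'+3\ga\ga'\psi\psi'+\frac14\ga'^2\psi^2\Big)=B\,,\\
W:=\LL_1\psi=2\ga'\psi'+\frac12\ga''\psi\,.
\end{gather*}
Since $\LL^y\psi=yW+O(y^2)$ in $L^2(J)$, and $\psi'(\pm L)=0$, an integration by parts and \eqref{poinc} give
\begin{equation}\label{lpsi}
\ell_\psi(v)=\de\int_QWs\phi_mv+O(\de^3)\|v\|_\de\,,\qquad\|\ell_\psi\|_*\leqslant c\,\de^2.
\end{equation}

a) By \eqref{lpsi} and \eqref{NN}, $N(\ell_\psi)\leqslant c\de^{3/2}$. Lemmas \ref{l1} and \ref{l2} give $\ell_\psi(G\ell_\psi)=O(\de^3)$ and $|\ell_g(G\ell_\psi)|\leqslant c\de^2\|g\|_{H^1}$. With \eqref{diag} we get $\fe(\psi,\psi)=\sigma_mB\de^2+O(\de^3)$ and $\|\fe_\psi\|\leqslant c\de^2$. Now apply lemma \ref{l4}.

b) Here $W\in H_0^1(J)$. The function $\chi=\big((s^2-d^2)\phi_m'-s\phi_m\big)/(4\la_m)$ vanishes at $\pm d$, is orthogonal to $\phi_m$, and solves $-\chi''-\la_m\chi=s\phi_m$. Put $w^0=\de^3W\chi\in X^\perp$. Then $\|w^0\|_\de\leqslant c\de^2$ and $\|w^0_x\|\leqslant c\de^3$.

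By \eqref{bb} and \eqref{lpsi}, the functional $r=\ell_\psi-\fa(w^0,\cdot)$ on $X^\perp$ satisfies $\|r\|_*\leqslant c\de^3$, and so $N(r)\leqslant c\de^{5/2}$. Since $G\ell_\psi=w^0+Gr$, lemmas \ref{l1} and \ref{l2} give
\begin{gather*}
|\ell_g(G\ell_\psi)|\leqslant c\,\de^3\|g\|_{H^1}\,,\\
\ell_\psi(G\ell_\psi)=\ell_\psi(w^0)+r(w^0)+r(Gr)=\de^4\omega_m\|W\|^2+O(\de^5)\,,
\end{gather*}
where $\omega_m=\int_Is\phi_m\chi\,ds=(d^2-5\sigma_m)/(8\la_m)$. Thus $\fe_\psi=\de^2\sigma_m\fh_2(\psi,\cdot)+O(\de^3)$. As $\|\fe\|\leqslant c\de$, lemma \ref{l4} yields the expansion, with
\[
C_m=\sigma_m^{(4)}\,\fh_4(\psi,\psi)-\sigma_m^2\,\fh_2\big(\psi,G_Z\fh_2(\psi,\cdot)\big)-\omega_m\|W\|^2.
\]
The three factors which involve $\psi$ are real and do not depend on $m$. In terms of $\xi=4/(m\pi)^2$,
\[
\frac{\sigma_m^{(4)}}{d^4}=\frac15-\xi+\frac32\xi^2\,,\qquad\frac{\sigma_m^2}{d^4}=\frac19-\frac\xi3+\frac{\xi^2}4\,,\qquad-\frac{\omega_m}{d^4}=\frac\xi{12}-\frac5{16}\xi^2\,.
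\]
These polynomials are linearly independent, as the determinant of their coefficients is $-1/240$.

Moreover $W\neq0$. Indeed $2\psi^3W=(\ga'\psi^4)'$, so $W=0$ would imply that $\ga'\psi^4$ is constant, and hence zero. The zeros of $\psi$ are isolated, so we would have $\ga=0$. Therefore $C_m$ is a non zero polynomial in $\xi$ of degree at most two.

c) We solve formally
\[
\big(\LL^{\de s}+\de^{-2}(-\partial_s^2-\la_m)\big)\varphi=0\,,\qquad\pm\varphi_x=\mu\varphi\ \text{ at }x=\pm L\,,
\]
with $\mu=\sum_{j\geqslant1}\de^j\mu_{m,j}$ and $\varphi=\sum_{j\geqslant0}\de^j\varphi_j$. Here $\varphi_j=f_j\phi_m+w_j$ with $w_j\in X^\perp$, $f_0=\psi$, $w_0=w_1=0$, and $f_j\in Z$ for $j\geqslant1$. The equations of order $j$ are
\[
(-\partial_s^2-\la_m)w_{j+2}=-\sum_{i=0}^js^i\LL_i\varphi_{j-i}\,,\qquad\pm f_j'(\pm L)=\sum_{i=1}^j\mu_{m,i}f_{j-i}(\pm L)\,.
\]
The first is solvable if and only if $\LL_0f_j=-\sum_{i=1}^j\int_Is^i\phi_m\LL_i\varphi_{j-i}\,ds$. For $j\geqslant1$ this is a Neumann problem for $f_j$, whose kernel is $\CO\psi$. In its solvability condition $\mu_{m,j}$ has the coefficient $\psi_-^2+\psi_+^2=1$.

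By induction, $\mu_{m,j}$, $f_j$ and $w_{j+2}$ are uniquely determined and real, the functions are smooth, and $w_{j+2}$ vanishes near $x=\pm L$. Uniqueness and the symmetry $(s,\de)\mapsto(-s,-\de)$ give $\mu_{m,j}=0$ for odd $j$.

Put $u=h^{-1/2}\sum_{j\leqslant n+2}\de^j\varphi_j$ and $\mu^{(n)}=\sum_{j\leqslant n}\de^j\mu_{m,j}$. Integration by parts gives
\[
\fa(u,v)=\mu^{(n)}\tau u\cdot\tau v+O(\de^{n+1})\big(\|v\|_{L^2(Q)}+|\tau v|\big)\,.
\]
Take $v=U_q$, with $q$ the eigenvector used in lemma \ref{l4}. By \eqref{DtN} the left hand side equals $\mu_m\,\tau u\cdot q$, and $\tau u\cdot q\to1$. Hence $\mu_m=\mu^{(n)}+O(\de^{n+1})$.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}.}
Case 1 is contained in theorem \ref{unif}. In the resonant case we use $\de^j/\ve=\ve^{j(\al-1)-1}$, which tends to $0$, $1$ or $\infty$ according as $\al$ is greater than, equal to or less than $1+1/j$. All the limits in cases 2 and 3 then follow from theorem \ref{unif} and lemma \ref{l5}.

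It remains to prove the rate for $B\neq0$ and $\al>3/2$. By lemma \ref{l5},
\[
\frac{\Pi_m}{\mu_m/\ve-ik}-\frac{ee^T}{-ik}
\]
is of exact order $\de^2/\ve=\ve^{2\al-3}$. With \eqref{est} this gives the upper bound, and also the lower bound when $2\al-3<1/2$.

To get the lower bound $\ve^{1/2}$, fix $f$ such that $a=i\,e\cdot p/k\neq0$. In the proof of theorem \ref{unif} we have $q\to ae$, $g_q\to a\psi$ and $\tn{U_q-Tg_q}\to0$. By \eqref{in}, $(R^\ve_{m,m}f)(\ve x)\to a\psi(x)$ in $L^2(J)$. On the other hand $((\oH^r-k^2)^{-1}f)(\ve x)\to a\psi_{\operatorname{sgn}x}$. The two limits differ, because $\psi$ is continuous and not constant. So the norm of the difference on $|t|<\ve L$ is at least a constant times $\ve^{1/2}$. \hfill$\square$

\medskip
\noindent{\bf Proof of theorem \ref{rough}.}
We begin with 2). Put $F=\ga\psi$ and $E=\EE_\de[F]$. By lemma \ref{l3} and the Cauchy--Schwarz inequality,
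\[
\fe(\psi,\psi)=E+O(\de E^{1/2}+\de^2)\,,\qquad\|\fe_\psi\|=o(1)\,E^{1/2}+o(\de)\,.
\]
Lemma \ref{l4} gives
\begin{equation}\label{mu1}
\mu_1=E\,(1+o(1))+O(\de E^{1/2}+\de^2)\,.
\end{equation}
If $F\in H^1$, then $E=O(\de^2)$. Otherwise $E/\de^2\to\infty$ by Fatou's lemma. This proves 2).

If $\ga$ has bounded variation, lemmas \ref{l2} and \ref{l4} give $\mu_m=O(\de)$ for every $m$. In this case $dF$ is a finite measure. With the notation of the proof of lemma \ref{l3},
\[
\frac E\de=\sum_n\frac{b_n^2}{2\nu_n^{3/2}}\iint e^{-\sqrt{\nu_n}|x-x'|/\de}\,dF(x)\,dF(x')\ \longrightarrow\ \sum_n\frac{b_n^2}{2\nu_n^{3/2}}\sum_t[F]_t^2=\beta_*
\]
by dominated convergence. By \eqref{mu1}, $\mu_1/\de\to\beta_*$, and 1) follows from theorem \ref{unif}. \hfill$\square$

\section{Properties of the Hamiltonian $\oH^\beta$}\label{s5}

The spectral and scattering properties of $\oH^\beta$ are known (see \cite{CE}), and they can be read off from \eqref{bc}. The continuous spectrum is $[0,\infty)$. There is an eigenvalue only for $\beta<0$, and it equals $-\beta^2$. An incoming wave $a_\pm e^{-i\kappa|t|}$, $\kappa>0$, produces the outgoing wave $(\mathcal Sa)_\pm e^{i\kappa|t|}$, where
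\[
\mathcal S=-1+\frac{2\kappa}{\kappa+i\beta}\,ee^T.
\]
Thus at $\al=3/2$ the transmission probability of the limit operator in the $m$-th mode is
\[
\frac{4\psi_-^2\psi_+^2\,\kappa^2}{\kappa^2+\sigma_m^2B^2}\,.
\]
For $B\neq0$ it depends on the energy, on the mode and on $d$, none of which happens for $\oH^r$.

At the lowest threshold the convergence extends to the whole resolvent.

\begin{proposition}
If $\de\to0$ and the first mode has the limit $A$, then $(H_\ve-\la_{\ve,1}-k^2)^{-1}$ converges in norm to $(A-k^2)^{-1}\oplus0$.
\end{proposition}

\begin{proof}
Let $P^\perp$ be the projection onto the modes $n\geqslant2$. For $\Psi=h_\ve^{1/2}u$ we have
\[
\int_Ih_\ve|u_s|^2ds=\int_I\Big(|\Psi_s|^2-\frac{\de^2\ga(t/\ve)^2}{4h_\ve^2}|\Psi|^2\Big)ds\,.
\]
By \eqref{form}, $H_\ve-\la_{\ve,1}\geqslant(\ve\de)^{-2}\big((\la_2-\la_1)P^\perp-c\de^2\big)$. Hence $\|P^\perp(H_\ve-\la_{\ve,1}-z)^{-1}\|\leqslant c\de$ for $z=k^2$ and for $z=\bar k^2$. So all the blocks other than $R^\ve_{1,1}$ tend to zero.
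\end{proof}

In particular, for $\al=3/2$ and $B<0$ the waveguide has an eigenvalue $\la_{\ve,1}-\sigma_1^2B^2+o(1)$.

\section{Examples}\label{s6}

We now show that all the cases occur for curves without self-intersections. We use the fact that a curve whose tangent angle stays in an interval of length less than $\pi$ is a graph.

\begin{example}[All the signs of $B$]\label{ex1}
Let $\psi$ solve $\psi''=-\psi^{11}/4$ with $\psi(0)=1$ and $\psi'(0)=0$, on the interval $[-t_0,t_0]$ between two consecutive zeros. Put $\ga=\psi^5$ there. From $\psi'^2=(1-\psi^{12})/24$ we get
\[
\int_{-t_0}^{t_0}\ga\,dt=\frac{2\pi}{\sqrt6}<\pi\,,\qquad
\int_{-t_0}^{t_0}\Big(\frac14\ga'^2\psi^2-3\ga\ga'\psi\psi'\Big)dt=-\frac{35}4\int_{-t_0}^{t_0}\psi^{10}\psi'^2dt=:-B_1<0\,.
\]

To complete the curve, take $0\leqslant b\in C_0^\infty(0,1)$ with $\int b^2=4$, and put $\eta(t)=a\,w^{-1/2}b((t-1)/w)$. Let $\chi$ solve $\chi''=-\eta^2\chi/4$ on $[0,\infty)$, with $\chi(t)=t$ on $[0,1]$. As $w\to0$, uniformly in $a\in[0,2]$, we have $\chi\to1$ and $\chi'=O(1)$ on $[1,1+w]$, and $\chi'(1+w)\to1-a^2$. So we can choose $a=a(w)\to1$ such that $\chi$ is constant for $t>1+w$. Then $\int\eta=O(w^{1/2})$, and
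\[
B_2:=\int_0^\infty\Big(\frac14\eta'^2\chi^2-3\eta\eta'\chi\chi'\Big)dt=\frac{\|b'\|^2+o(1)}{4w^2}\,.
\]
Fix $w$ so small that $B_2>0$ and $2\pi/\sqrt6+2\int\eta<\pi$. For $r>0$ and $|t|>t_0$ put
\[
\ga(t)=\frac1r\,\eta\Big(\frac{|t|-t_0}r\Big)\,,\qquad\psi(t)=-\frac r{\sqrt{24}}\,\chi\Big(\frac{|t|-t_0}r\Big)\,.
\]
Then $\ga\in C^4$ is non negative, it has compact support, and $\int\ga<\pi$. The function $\psi$ is an even zero energy resonance. Up to the positive factor which normalizes $\psi$,
\[
B=\frac{B_2}{12r}-B_1\,.
\]
This is positive for small $r$, negative for large $r$, and zero for exactly one $r$.

All these curves have the same angle, and for all of them $\oH^r$ is the free Laplacian. At $\al=3/2$ the limit is the usual $\de$ interaction $g'(0^+)-g'(0^-)=2\sigma_mB\,g(0)$, which is repulsive for small $r$ and attractive for large $r$. For the exceptional $r$ the critical exponent is $5/4$.
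\end{example}

\begin{example}[Case 1 of theorem \ref{main} fails for $\al=1$]
Take a curvature $\ga$ from example \ref{ex1} with $B\neq0$. We consider $m=1$ and the curvatures $\vartheta\ga$, with $\vartheta$ close to $1$. Lemmas \ref{l1} and \ref{l3} hold uniformly in $\vartheta$. The corresponding form $\fs$ is real and continuous in $\vartheta$, and it differs from the form $\fh$ of $\ga$ by $-\frac14(\vartheta^2-1)\int\ga^2fg+o(1)$ as $\de\to0$. By the argument of lemma \ref{l4}, the small eigenvalue of $\Lambda$ is
\[
-\frac{\vartheta^2-1}4\int\ga^2\psi^2dt+O\big((\vartheta-1)^2\big)+o(1)\,.
\]
The same formula without the last term holds for $\Lambda_0$. So there is a small $\vartheta_0>0$ such that $\vartheta\ga$ is not resonant for $0<|\vartheta-1|\leqslant\vartheta_0$.

For small $\de$ the eigenvalue has opposite signs at $\vartheta=1\pm\vartheta_0$. Hence it vanishes at some $\vartheta$ in between, and $\vartheta\neq1$ because $B\neq0$. For the strip of curvature $\vartheta\ga$ and width $2\de d$, proposition \ref{end} applies with $\Pi\neq0$. Also $P^\ve=0$, since $\fa$ is non degenerate on $\ker\tau$. Thus for $\al=1$ the limit is not $\oH^D$, although $\oH$ has no zero energy resonance.
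\end{example}

\begin{example}[Circular arcs and rougher curves]
Example 1 of \cite{ACF} has $\ga=2a$ on $(0,x)$ and $\ga=-2a$ on $(x,b)$, with $ab=\pi$ and $b/4<x<3b/4$. Here $\psi=\cos(at)/\sqrt2$ on $(0,b)$, and
\[
\sum_t[\ga\psi]_t^2=4a^2\big(1+2\cos^2(ax)\big)>0\,.
\]
By theorem \ref{rough} the critical exponent is $2$. The critical coupling depends on $x$, although the potential $-\ga^2/4$ does not.

Next divide $(0,\pi)$ into consecutive intervals of lengths $2l_j$, $j\geqslant2$, with $l_j$ proportional to $1/(j\log^2j)$. Put $\ga=2$ on the first half of each interval and $\ga=-2$ on the second half. The tangent angle varies by $2l_2<\pi$, and $\psi=\cos t/\sqrt2$ on $(0,\pi)$.

Every large $j$ with $l_j\geqslant\de$ contributes at least $\de/c$ to $\|F(\cdot+\de)-F\|^2$, where $F=\ga\psi$. The number of these $j$ is of order $1/(\de\log^2\de)$. Since $\|F(\cdot+\de)-F\|^2\leqslant c\,\EE_\de[F]$, theorem \ref{rough} gives $\mu_1(\de)\geqslant1/(c\log^2\de)$. So this resonant curve decouples in the first mode for \emph{every} $\al>1$. No exponent is sufficient for all bounded curvatures.
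\end{example}

Some questions remain. If $B=0$, theorem \ref{unif} decides the limit in terms of $\mu_m(\de)$, but we have not evaluated this function when $\ga\in H^2\setminus H^3$ beyond the bound $O(\de^3)$. We do not know whether the critical exponent of a single mode can be arbitrarily close to $1$. It would also be interesting to describe the modes $m\geqslant2$ when $\ga$ does not have bounded variation.

\end{document}
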